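\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\exx}{\mathrm{ex}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\CAT}{\mathcal{C}\mathit{AT}}
\newcommand{\DER}{\mathcal{D}\mathit{ER}}
\newcommand{\PDER}{\mathcal{PD}\mathit{ER}}
\newcommand{\DERst}{\DER_{\mathrm{St,ex}}}

\title{Abstract reflection functors via three Kan extensions}
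\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groth and \v{S}\v{t}ov\'{\i}\v{c}ek proved that freely attaching a source or a sink to finitely many objects of a small category gives two categories with the same representation theory in every stable derivator. We give a short proof of this theorem, including its pseudo-naturality with respect to exact morphisms.

The two categories embed in one explicit category of matrices with a square attached. Three Kan extensions, adding a zero object, a finite product and a pushout, identify the representations of either one with the same class of diagrams of this shape.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In \cite{BGP} Bern\v{s}te\u{\i}n, Gel$'$fand, and Ponomarev attached reflection functors to the sources and sinks of a quiver. For finite acyclic quivers over a field, Happel \cite{Happel} showed that these functors induce derived equivalences, and Ladkani \cite{Ladkani} found similar equivalences for posets over any abelian category.

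Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS} extended Happel's theorem to arbitrary shapes and arbitrary stable coefficients. Let $C$ be a small category and let $y_1,\ldots,y_n$ be objects of $C$, repetitions being allowed. Form $C^-$ by freely adding an object $v^-$ with morphisms $v^-\to y_i$, and $C^+$ by freely adding an object $v^+$ with morphisms $y_i\to v^+$. Their main theorem \cite[Thm.~9.11]{GS} says that $C^-$ and $C^+$ are \emph{strongly stably equivalent}: for every stable derivator $\D$ there is an equivalence
\[
\D^{C^-}\simeq\D^{C^+},
\]
pseudo-natural with respect to exact morphisms. The purpose of this note is to give a simpler proof of exactly this statement (Theorem~\ref{thm:reflect}).

We know of two earlier arguments.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The original proof, which builds on the case of trees \cite{GS:tree}, first moves the source away from $C$ by inserting new arrows. It then glues in a cube $[2]^n$ which models a biproduct, localizes this cube, adds a cofiber square, and undoes the analogous steps on the side of the sink. To control these operations it develops results on oriented gluings, on homotopical epimorphisms, and on amalgamations of categories.
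\item Dyckerhoff, Jasso, and Walde \cite{DJW} gave a much shorter proof for stable $\infty$-categories, which also covers more general shapes. They write both sides as pullbacks of $\infty$-categories, using the description of Grothendieck constructions as lax colimits \cite{GHN}. As is pointed out in \cite[\S4]{GR}, this kind of gluing is not available for stable derivators.
\end{enumerate}

From \cite{GS:tree,GS} we keep the plan of comparing $C^-$ and $C^+$ inside one shape which contains a biproduct and a cofiber square. The difference is that we do not ask $C$ to be a \emph{full} subcategory of that shape. We adjoin a zero object to all of $C$, so that a biproduct can be attached directly to the $y_i$ by the familiar relations $\pi_j\iota_i=\delta_{ij}$. The slice categories for this enlargement are finite disjoint unions of categories with initial objects, and so the right Kan extension along it consists of finite products. This one computation, the table \eqref{eq:table}, replaces the cubes, the homotopical epimorphisms and the amalgamations of (i), as well as the higher category theory of (ii). Apart from it we need only the basic rules for Kan extensions in a derivator. No result of \cite{GS:tree,GS,DJW} is used.

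The note is organized as follows. In \S\ref{sec:review} we list the standard facts that we quote, and in \S\ref{sec:kan} we record two formal lemmas. The common shape is described in \S\ref{sec:shape} and the theorem is proved in \S\ref{sec:reflection}. In \S\ref{sec:applications} we specialize to quivers and comment on $\infty$-categories.

\section{Review of stable derivators}
\label{sec:review}

We follow the conventions of \cite{GPS,GS}. A \textbf{prederivator} is a $2$-functor $\D\colon\Cat\op\to\CAT$, and we write $u^\ast=\D(u)$. It is a \textbf{derivator} if the following hold.
\begin{itemize}[leftmargin=4em]
\item[(Der1)] $\D$ sends coproducts to products.
\item[(Der2)] The evaluations $X\mapsto X_a$, $a\in A$, jointly detect isomorphisms in $\D(A)$.
\item[(Der3)] Every $u^\ast$ has a left adjoint $u_!$ and a right adjoint $u_\ast$.
\item[(Der4)] The canonical maps $\operatorname{colim}_{(u/b)}X\to(u_!X)_b$ and $(u_\ast X)_b\to\lim_{(b/u)}X$ are invertible, where $X$ is restricted to the slice categories.
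\end{itemize}
For $X\in\D(A)$ and $h\colon a\to a'$ we denote by $X(h)\colon X_a\to X_{a'}$ the induced morphism in the underlying category $\D(\one)$.

Let $\square=[1]\times[1]$, and let $\ulcorner\subseteq\square$ be the complement of $(1,1)$. An object of $\D(\square)$ is \textbf{cocartesian} if it is a left Kan extension from $\ulcorner$, and \textbf{cartesian} squares are defined dually. A derivator is \textbf{stable} if it has a zero object and these two classes of squares coincide. A morphism of stable derivators is \textbf{exact} if it preserves zero objects and (co)cartesian squares. Thus there are $2$-categories $\DERst\subseteq\DER\subseteq\PDER$ of stable derivators with exact morphisms, of derivators, and of prederivators. We put $\D^A(J)=\D(A\times J)$ and $\D\op(J)=\D(J\op)\op$.

\begin{defn}[{\cite[Def.~5.1]{GS:basic}}]
Small categories $A$ and $A'$ are called \textbf{strongly stably equivalent} if the $2$-functors $(-)^A,(-)^{A'}\colon\DERst\to\DER$ are pseudo-naturally equivalent.
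\end{defn}

We use the following standard facts about a stable derivator $\D$.
\begin{enumerate}[label=(F\arabic*),leftmargin=4em]
\item\label{F:initial} Restriction along a left adjoint functor does not change limits \cite[Prop.~1.18]{Groth}.
\item\label{F:ff} If $u\colon A\to B$ is a full inclusion, then the unit $\id\to u^\ast u_!$ is invertible. In particular, a morphism of cocartesian squares is invertible if it is so on $\ulcorner$. If, in addition, no morphism of $B$ leads out of $A$, then the essential image of $u_!$ consists of the diagrams vanishing outside $A$ \cite[Props.~1.20 and~1.23]{Groth}.
\item\label{F:franke} (Franke's lemma.) Let $l\colon\square\to B$ be injective on objects, and let $k$ be the full inclusion of the complement of $l(1,1)$ in $B$. If the induced functor $\ulcorner\to(k/l(1,1))$ has a left adjoint, then $l^\ast k_!X$ is cocartesian for every $X$ \cite[Prop.~3.10]{Groth}.
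\item\label{F:shift} The derivators $\D\op$ and $\D^J$ are stable, and a square in $\D^J$ is cocartesian if and only if it is so at every object of $J$ \cite[Thm.~1.25, Cor.~2.6, Prop.~4.3]{Groth}.
\item\label{F:products} Binary coproducts in $\D(\one)$ are the same as pushouts under $0$, and binary products are the same as pullbacks over $0$ \cite[\S4]{GPS}. Hence exact morphisms preserve finite products.
\item\label{F:biproducts} For finitely many $x_i\in\D(\one)$, the map $\coprod_i x_i\to\prod_i x_i$ given by the identity matrix is invertible \cite[Prop.~4.7]{Groth}.\footnote{In \cite{Groth} stable derivators are also assumed to be strong, but this is not needed here. Pull back the coherent morphisms $0\to x$ and $0\to x'$ along the two projections $\square\to[1]$. Both squares are constant in one direction, hence cartesian \cite[Prop.~3.12]{Groth}. Their product is cartesian, hence cocartesian, and by \ref{F:products} it exhibits $x\times x'$ as a coproduct with injections $(\id,0)$ and $(0,\id)$.}
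\end{enumerate}

\section{Two lemmas on Kan extensions}
\label{sec:kan}

Throughout this section $\D$ is a derivator, $u\colon A\to B$ is a functor between small categories, and $\varepsilon\colon u^\ast u_\ast\to\id$ is the counit. We do not assume that $u$ is full.

\begin{defn}
A \textbf{basis} at $e\in B$ is a family of morphisms $p_s\colon e\to u(a_s)$, $s\in S$, such that for every $a\in A$ each morphism $e\to u(a)$ equals $u(h)p_s$ for exactly one pair $(s,\,h\colon a_s\to a)$.
\end{defn}

\begin{lem}\label{lem:basis}
Let $(p_s)$ be a basis at $e$, let $X\in\D(A)$, and let $Y=u_\ast X$. Then the morphisms $\varepsilon_{a_s}\circ Y(p_s)$ define an isomorphism $Y_e\to\prod_{s\in S}X_{a_s}$.
\end{lem}
\begin{proof}
The slice $(e/u)$ is a disjoint union of categories with initial objects $(a_s,p_s)$. The inclusion of the discrete category $S$ as these objects is therefore a left adjoint. Now (Der4), \ref{F:initial}, and (Der1) give canonical isomorphisms
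\[
Y_e\cong\lim\nolimits_{(e/u)}X\cong\lim\nolimits_SX\cong\prod\nolimits_{s}X_{a_s}.
\]
By the definition of the map in (Der4), the component at $s$ is $\varepsilon_{a_s}\circ Y(p_s)$.
\end{proof}

The second lemma holds for any adjunction; a similar observation is made in \cite[Prop.~8.2]{GS}.

\begin{lem}\label{lem:restrict}
Let $\mathcal X\subseteq\D(A)$ and $\mathcal Y\subseteq\D(B)$ be full subcategories, and suppose that $u^\ast$ restricts to a functor $\mathcal Y\to\mathcal X$ which detects isomorphisms. If $u_\ast\mathcal X\subseteq\mathcal Y$ and $\varepsilon$ is invertible on $\mathcal X$, then $u^\ast\colon\mathcal Y\to\mathcal X$ is an equivalence. The same holds with $u_!$ and the unit $\id\to u^\ast u_!$ in place of $u_\ast$ and $\varepsilon$.
\end{lem}
\begin{proof}
The adjunction restricts to $\mathcal X$ and $\mathcal Y$ and has invertible counit there. For $Y\in\mathcal Y$, the identity $\varepsilon_{u^\ast Y}\circ u^\ast\eta_Y=\id$ shows that $u^\ast\eta_Y$ is invertible, hence so is the unit $\eta_Y$. The second case is dual.
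\end{proof}

\section{A common shape for the source and the sink}
\label{sec:shape}

From now on we fix a small category $C$ and objects $y_1,\ldots,y_n\in C$, $n\geq0$, which need not be distinct.

The category $C^-$ consists of $C$, as a full subcategory, and one further object $v^-$. The morphisms $v^-\to c$ for $c\in C$ are the pairs $(i,\,h\colon y_i\to c)$, on which $C$ acts by composition, and the only morphism with target $v^-$ is the identity. A functor out of $C^-$ is the same as a functor $G$ out of $C$, an object $x$, and morphisms $x\to G(y_i)$ for $i=1,\ldots,n$. So $C^-$ is the pushout by which it is defined in \cite[\S9]{GS}. Dually, $C^+=((C\op)^-)\op$, with new object $v^+$.

\begin{con}
We define a category $M$ whose objects are those of $C$ and two new objects $o$ and $b$. Assign to each of them a list of objects of $C$,
\[
c\mapsto(c),\qquad o\mapsto(\,),\qquad b\mapsto(y_1,\ldots,y_n).
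\]
Among the matrices between these lists with entries in the linearization $\mathbb ZC$, the morphisms of $M$ are the identity matrices, the zero matrices, and the matrices with a single non-zero entry, that entry being a morphism of $C$. Such matrices are closed under multiplication, which defines the composition.

The object $o$ is a zero object of $M$, and $M(c,c')=C(c,c')\sqcup\{0\}$ for $c,c'\in C$. Let $\pi_i\colon b\to y_i$ and $\iota_i\colon y_i\to b$ have the entry $\id_{y_i}$ in position $i$. Then
\begin{equation}\label{eq:relations}
\pi_i\iota_i=\id\qquad\text{and}\qquad\pi_j\iota_i=0\quad\text{for }j\neq i.
\end{equation}
Every non-zero morphism $b\to c$ equals $h\pi_i$ for a unique $i$ and a unique $h\colon y_i\to c$ in $C$, and dually for morphisms $c\to b$.
\end{con}

\begin{con}
We attach a commutative square to $M$ at the object $b$:
\[
\xymatrix@C=3pc{
v^-\ar[r]^-f\ar[d]_-{f'}&b\ar[d]^-g\ar@<.6ex>[r]^-{\pi_i}&y_i\ar@<.6ex>[l]^-{\iota_i}\ar@<.6ex>[r]&o\ar@<.6ex>[l]\\
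z\ar[r]_-{g'}&v^+.
}
\]
Formally, let $E$ be the subcategory of $M\times\square$ generated by $M=M\times\{(1,0)\}$ and $\{b\}\times\square$, and let $l\colon\square\to E$ be the inclusion of this square. The morphisms of $E$ are those of $M$, those of the square, and the composites
\begin{equation}\label{eq:morphisms}
\varphi f,\qquad g\varphi,\qquad g\varphi f\qquad\text{with $\varphi$ in $M$},
\end{equation}
since this collection is closed under composition. Each composite in \eqref{eq:morphisms} determines $\varphi$, which is its first coordinate in $M\times\square$.

In particular, the morphisms $h\pi_if$ are distinct for distinct pairs $(i,h)$. We may therefore identify $C^-$ with the subcategory of $E$ generated by $C$ and the $\pi_if$, and likewise $C^+$ with the subcategory generated by $C$ and the $g\iota_i$.
\end{con}

\begin{defn}
Let $\D$ be a stable derivator. We call $X\in\D(E)$ a \textbf{reflection diagram} if
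\begin{enumerate}[label=(R\arabic*),leftmargin=4em]
\item\label{R:zero} $X_o$ and $X_z$ are zero objects,
\item\label{R:product} the maps $X(\pi_i)$ define an isomorphism $X_b\to\prod_iX_{y_i}$, and
\item\label{R:square} the square $l^\ast X$ is cocartesian.
\end{enumerate}
These diagrams span a full subcategory $\D(E)^\exx\subseteq\D(E)$.
\end{defn}

\section{The reflection morphisms}
\label{sec:reflection}

We now show that a reflection diagram amounts to the same thing as its restriction to $C^-$. The corresponding statement for $C^+$ will follow by duality.

\begin{prop}\label{prop:source}
For every stable derivator $\D$, restriction is an equivalence of categories $\D(E)^\exx\to\D(C^-)$.
\end{prop}
\begin{proof}
We factor the inclusion as
\[
C^-\xrightarrow{\ j\ }E_1\xrightarrow{\ u\ }E_2\xrightarrow{\ k\ }E.
\]
Here $E_1$ is the subcategory consisting of $C^-$, the object $o$, and the morphisms $o\to c$ for $c\in C$, while $E_2$ is the full subcategory on all objects except $v^+$. Let $\mathcal X\subseteq\D(E_1)$ be spanned by the diagrams vanishing at $o$, and $\mathcal Y\subseteq\D(E_2)$ by those satisfying \ref{R:zero} and \ref{R:product}. We show that each of the functors
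\[
\D(E)^\exx\xrightarrow{\ k^\ast\ }\mathcal Y\xrightarrow{\ u^\ast\ }\mathcal X\xrightarrow{\ j^\ast\ }\D(C^-)
\]
is an equivalence.

\smallskip
\emph{The zero object.} The subcategory $C^-$ is full in $E_1$, and no morphism of $E_1$ leads from $C^-$ to $o$. By \ref{F:ff}, $j^\ast$ is an equivalence with inverse $j_!$.

\smallskip
\emph{The product.} The functor $u$ has a basis at every object of $E_2$:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{object}&\text{basis}&\text{value of }u_\ast X\\\hline
o&\id_o&X_o\\
e\in C^-&\id_e,\ \ e\to o&X_e\times X_o\\
b&\pi_1,\ldots,\pi_n,\ \ b\to o&X_{y_1}\times\cdots\times X_{y_n}\times X_o\\
z&\text{empty}&0
\end{array}
\end{equation}
Indeed, consider the morphisms from an object $e\in E_2$ to objects of $E_1$. For $e=z$ there are none. For $e\neq z$ there is exactly one morphism $e\to o$, and those which factor through it do so by a unique morphism of $E_1$. The remaining ones are the morphisms of $C^-$ with source $e$ if $e\in C^-$, and the morphisms $h\pi_i$ if $e=b$. If $e=o$, none remain. This verifies the second column, and Lemma~\ref{lem:basis} gives the third.

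Now let $X\in\mathcal X$, so that $X_o\cong0$. The first two rows and (Der2) show that the counit $u^\ast u_\ast X\to X$ is invertible, and the last two rows then show that $u_\ast X\in\mathcal Y$. Moreover, a morphism in $\mathcal Y$ which is invertible on $E_1$ is invertible at $z$ by \ref{R:zero} and at $b$ by \ref{R:product}, hence everywhere. By Lemma~\ref{lem:restrict}, $u^\ast$ is an equivalence.

\smallskip
\emph{The pushout.} The functor $\ulcorner\to(k/v^+)$ picks out the span $g\leftarrow gf\to g'$. By \eqref{eq:morphisms}, every object of $(k/v^+)$ other than $g'$ has exactly one morphism to $g$, while $g'$ has none. The morphisms with target $gf$ or $g'$ all belong to the span, because the morphisms of $E$ with target $v^-$ or $z$ all belong to the square. Thus the span is a full subcategory, and its inclusion has a left adjoint which sends every object outside the span to $g$.

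By \ref{F:franke}, the diagram $k_!Y$ satisfies \ref{R:square} for every $Y\in\mathcal Y$. By \ref{F:ff}, the unit $Y\to k^\ast k_!Y$ is invertible, so that $k_!Y$ is a reflection diagram. Again by \ref{F:ff}, a morphism of reflection diagrams which is invertible on $E_2$ is also invertible at $v^+$. By Lemma~\ref{lem:restrict}, $k^\ast$ is an equivalence.
\end{proof}

So far we have only used that $\D$ has a zero object. Stability is what makes the notion of a reflection diagram self-dual.

\begin{cor}\label{cor:sink}
For every stable derivator $\D$, restriction is an equivalence of categories $\D(E)^\exx\to\D(C^+)$.
\end{cor}
\begin{proof}
Transposing matrices and exchanging $v^-$ with $v^+$ identifies $E\op$ with the category $E$ built from $C\op$ and the same objects $y_i$. This exchanges $\pi_i$ with $\iota_i$ and takes $(C^+)\op$ to $(C\op)^-$. Proposition~\ref{prop:source} for $\D\op$ and $C\op$ therefore says that restriction to $C^+$ is an equivalence on the full subcategory of those $X\in\D(E)$ which satisfy \ref{R:zero} and
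\begin{itemize}[leftmargin=4em]
\item[(R2$'$)] the maps $X(\iota_i)$ define an isomorphism $\coprod_iX_{y_i}\to X_b$,
\item[(R3$'$)] the square $l^\ast X$ is cartesian.
\end{itemize}
By stability, (R3$'$) is equivalent to \ref{R:square}. If $X_o\cong0$, then $X$ sends the zero morphisms of $M$ to zero morphisms. By \eqref{eq:relations} the composite $\coprod_iX_{y_i}\to X_b\to\prod_iX_{y_i}$ is then the identity matrix, which is invertible by \ref{F:biproducts}. So, given \ref{R:zero}, condition (R2$'$) is equivalent to \ref{R:product}.
\end{proof}

Since both equivalences are restriction functors, their naturality is formal.

\begin{thm}[Groth--\v{S}\v{t}ov\'{\i}\v{c}ek]\label{thm:reflect}
For every small category $C$ and every finite list of objects $y_1,\ldots,y_n\in C$, possibly with repetitions, $C^-$ is strongly stably equivalent to $C^+$.
\end{thm}
\begin{proof}
For a stable derivator $\D$, let $\D^{E,\exx}\subseteq\D^E$ be the full subprederivator of those $X\in\D(E\times J)$ for which $X_t\in\D(E)$ is a reflection diagram for every $t\in J$. Exact morphisms preserve \ref{R:zero} and \ref{R:square} by definition, and \ref{R:product} by \ref{F:products}. Hence $\D\mapsto\D^{E,\exx}$ is a sub-$2$-functor of $(-)^E\colon\DERst\to\PDER$, and the restrictions
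\begin{equation}\label{eq:span}
\D^{C^-}\longleftarrow\D^{E,\exx}\longrightarrow\D^{C^+}
\end{equation}
are pseudo-natural in $\D$.

Evaluation at $t\in J$ is a right adjoint and so preserves zero objects and products. Together with (Der2) and \ref{F:shift}, this identifies $\D^{E,\exx}(J)$ with $\D^J(E)^\exx$. By Proposition~\ref{prop:source} and Corollary~\ref{cor:sink} for the stable derivator $\D^J$, both morphisms in \eqref{eq:span} are equivalences at every $J$.

A pseudo-natural transformation whose components are equivalences is a pseudo-natural equivalence. We apply this first in the variable $J$ and then in the variable $\D$, and obtain pseudo-natural equivalences $(-)^{C^-}\simeq(-)^{E,\exx}\simeq(-)^{C^+}$. As $\DER$ is a full sub-$2$-category of $\PDER$, their composite is the required equivalence.
\end{proof}

\begin{defn}
The mutually inverse equivalences $s^-\colon\D^{C^-}\to\D^{C^+}$ and $s^+\colon\D^{C^+}\to\D^{C^-}$ determined by \eqref{eq:span} are the \textbf{reflection morphisms}.
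\end{defn}

They are given by the classical formulas. Both commute with restriction to $C$, and the square in a reflection diagram shows that $(s^-X)_{v^+}$ is the cofiber of $X_{v^-}\to\bigoplus_iX_{y_i}$, while $(s^+Y)_{v^-}$ is the fiber of $\bigoplus_iY_{y_i}\to Y_{v^+}$.

\section{Applications}
\label{sec:applications}

The consequences drawn in \cite[\S10]{GS} use only the statement of Theorem~\ref{thm:reflect}. We recall the basic one, which contains Happel's derived equivalences.

\begin{cor}
Let $Q$ be any quiver and let $q$ be a source or a sink which meets finitely many arrows. If $Q'$ is obtained by reversing these arrows, then the path categories of $Q$ and $Q'$ are strongly stably equivalent.
\end{cor}
\begin{proof}
Let $C$ be the path category of $Q$ with $q$ removed, and let $y_1,\ldots,y_n$ be the other endpoints of the arrows at $q$. The two path categories are then $C^-$ and $C^+$.
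\end{proof}

\begin{rmk}
The Kan extensions $j_!$, $u_\ast$, and $k_!$ are given pointwise by zero objects, finite products, and a pushout. They therefore exist for diagrams in any stable $\infty$-category $\mathcal D$, and the proofs of Proposition~\ref{prop:source} and Corollary~\ref{cor:sink} can be read with $\operatorname{Fun}(A,\mathcal D)$ in place of $\D(A)$. For an ordinary category $C$ this also gives an equivalence $\operatorname{Fun}(C^-,\mathcal D)\simeq\operatorname{Fun}(C^+,\mathcal D)$ as in \cite{DJW}, without having to identify any pushout or pullback of $\infty$-categories.
\end{rmk}

\begin{thebibliography}{GHN17}

\bibitem[BGP73]{BGP}
I.~N. Bern\v{s}te\u{\i}n, I.~M. Gel$'$fand, and V.~A. Ponomarev.
Coxeter functors and Gabriel's theorem.
\emph{Russian Math. Surveys}, 28(2):17--32, 1973.

\bibitem[DJW21]{DJW}
T.~Dyckerhoff, G.~Jasso, and T.~Walde.
Generalised BGP reflection functors via the Grothendieck construction.
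\emph{Int. Math. Res. Not. IMRN}, 2021. arXiv:1901.06993.

\bibitem[GHN17]{GHN}
D.~Gepner, R.~Haugseng, and T.~Nikolaus.
Lax colimits and free fibrations in $\infty$-categories.
\emph{Doc. Math.}, 22:1225--1266, 2017.

\bibitem[GPS14]{GPS}
M.~Groth, K.~Ponto, and M.~Shulman.
Mayer--Vietoris sequences in stable derivators.
\emph{Homology Homotopy Appl.}, 16(1):265--294, 2014.

\bibitem[GR19]{GR}
M.~Groth and M.~Rahn.
Higher symmetries in abstract stable homotopy theories.
arXiv:1904.00580, 2019.

\bibitem[Gro13]{Groth}
M.~Groth.
Derivators, pointed derivators and stable derivators.
\emph{Algebr. Geom. Topol.}, 13(1):313--374, 2013.

\bibitem[G\v{S}16]{GS:tree}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek.
Tilting theory for trees via stable homotopy theory.
\emph{J. Pure Appl. Algebra}, 220(6):2324--2363, 2016. arXiv:1402.6984.

\bibitem[G\v{S}18a]{GS}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek.
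Abstract tilting theory for quivers and related categories.
\emph{Ann. K-Theory}, 3(1):71--124, 2018. arXiv:1512.06267.

\bibitem[G\v{S}18b]{GS:basic}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek.
Tilting theory via stable homotopy theory.
\emph{J. Reine Angew. Math.}, 743:29--90, 2018. arXiv:1401.6451.

\bibitem[Hap87]{Happel}
D.~Happel.
On the derived category of a finite-dimensional algebra.
\emph{Comment. Math. Helv.}, 62(3):339--389, 1987.

\bibitem[Lad07]{Ladkani}
S.~Ladkani.
Universal derived equivalences of posets.
arXiv:0705.0946, 2007.

\end{thebibliography}

\end{document}
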